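\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\newtheorem{coro}[lema]{Corollary}

\newcommand{\kp}{\mathcal{K}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\SWh}{\mathrm{SWh}}
\newcommand{\Cyl}{\mathrm{Cyl}}

\begin{document}

\title[Whitehead torsion and Quillen's Theorem A]{Whitehead torsion and Quillen's Theorem A for posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmak proved that a map of finite posets with contractible fibers is a simple homotopy equivalence. We determine what remains true under homological hypotheses. For any subring $R$ of $\Q$ and any connected finite poset $Y$ with fundamental group $\pi$, the torsions of the homotopy equivalences $X\to Y$ with $R$-acyclic fibers are exactly the elements of $\Wh(\pi)$ that vanish over $R\pi$. For finite $\pi$, rationally acyclic fibers are therefore enough if and only if $SK_1(\Z\pi)=0$. We also give a criterion for simplicity which holds for every $\pi$ and is checked one prime at a time. Finally, we sharpen the conclusion of Barmak's theorem in dimension two, and we show that for closed manifolds it cannot be sharpened to a homeomorphism.
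\end{abstract}

\subjclass[2020]{57Q10, 55U10, 06A07, 19B28, 57K20.}

\keywords{Fiber lemma, posets, Whitehead torsion, nerve, Andrews-Curtis conjecture}

\maketitle

\section{Introduction}

Whether a map is a weak homotopy equivalence can often be decided locally. This is the content of a theorem of McCord for topological spaces \cite{Mcc}, and of Quillen's Theorem A for small categories \cite{Qui2}. The two results overlap in a statement about finite posets which has become a basic tool of topological combinatorics.

Let $\kp(X)$ denote the order complex of a finite poset $X$, that is, the complex of its non-empty chains. For an element $y$ of a poset $Y$, put $U_y=\{y'\in Y \mid y'\le y\}$. The \textit{fibers} of an order preserving map $f:X\to Y$ are the complexes $\kp(f^{-1}(U_y))$.

\begin{teo}[McCord, Quillen \cite{Mcc,Qui2,Qui}] \label{mq}
If the fibers of an order preserving map $f$ between finite posets are contractible, then $\kp(f)$ is a homotopy equivalence.
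\end{teo}

A homotopy equivalence between finite connected complexes with fundamental group $\pi$ has a Whitehead torsion in $\Wh(\pi)=K_1(\Z\pi)/\pm\pi$. The torsion vanishes precisely when the equivalence is simple, that is, homotopic to a composition of collapses and expansions. Barmak showed that this is always the case in Theorem \ref{mq}.

\begin{teo}[Barmak \cite{Bar}] \label{barmak}
If the fibers of an order preserving map $f$ between finite posets are contractible, then $\kp(f)$ is a simple homotopy equivalence.
\end{teo}

For simplicial maps with contractible point inverses, the vanishing of the torsion goes back to Cohen \cite{Coh67}. Fern\'andez and Minian \cite{FM} extended Theorem \ref{barmak} from maps to relations, again assuming contractibility. The weakest hypothesis that we know of in the literature appears in recent work of Harr \cite[Corollary 3.15]{Har}: a simplicial homotopy equivalence is simple if the preimages of the simplices are acyclic. This raises a question. Once $\kp(f)$ is known to be a homotopy equivalence, what does the homology of the fibers say about its torsion?

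Our main result answers this for every ring of coefficients $R\subseteq \Q$ and every target. A complex is \textit{$R$-acyclic} if it is non-empty and its reduced homology with coefficients in $R$ vanishes. Define
$$\SWh_R(\pi)=\ker\big(\Wh(\pi)\to K_1(R\pi)/\pm\pi\big).$$

\begin{teo} \label{main}
Let $R$ be a subring of $\Q$, let $Y$ be a connected finite poset with fundamental group $\pi$, and let $\alpha\in\Wh(\pi)$. The following are equivalent.
\begin{enumerate}
\item There are a finite poset $X$ and an order preserving map $f:X\to Y$ with $R$-acyclic fibers such that $\kp(f)$ is a homotopy equivalence with torsion $\alpha$.
\item $\alpha\in \SWh_R(\pi)$.
\end{enumerate}
When these hold, $f$ can be chosen with simply connected fibers.
\end{teo}

A finite complex is $\F_p$-acyclic if and only if it is $\Z_{(p)}$-acyclic, so coefficients in a field are included. Since $\SWh_\Z(\pi)=0$, the case $R=\Z$ contains Harr's result and, together with Theorem \ref{mq}, Theorem \ref{barmak}. For finite $\pi$ one has $\SWh_\Q(\pi)=SK_1(\Z\pi)$. Thus, if $\pi$ is cyclic, every homotopy equivalence with rationally acyclic fibers is simple. On the other hand, for each prime $p$ there is a non-simple homotopy equivalence whose fibers have only $p$-torsion in their reduced homology.

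There is also a way of weakening the hypothesis which works for all fundamental groups. Call a subposet $S\subseteq Y$ \textit{inessential} if every loop in $\kp(S)$ is null-homotopic in $\kp(Y)$. The empty set and all antichains are inessential.

\begin{teo} \label{primes}
Let $f:X\to Y$ be an order preserving map between connected finite posets such that $\kp(f)$ is a homotopy equivalence. Suppose that for each prime $p$, the points of $Y$ whose fiber is not $\F_p$-acyclic form an inessential subposet. Then $\kp(f)$ is simple.
\end{teo}

The union of these subposets over all primes is not required to be inessential.

We bound the torsion by means of the non-Hausdorff mapping cylinder of Barmak and Minian \cite{BM}, filtered as in \cite{Bar}. The converse in Theorem \ref{main} needs a different idea. Every element of $\SWh_R(\pi)$ can be produced by attaching cones over Moore spaces, and we show that such a cone can be spread over $Y$ so that all the fibers stay $R$-acyclic, however large its image is. We also obtain the corresponding exact form of the Nerve lemma.

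In the last section we keep the hypothesis of Theorem \ref{barmak} and ask for a better conclusion. In dimension two we prove that $\kp(X)$ $3$-deforms to the wedge of $\kp(Y)$ with a contractible $2$-complex (Theorem \ref{dos}). For closed manifolds one might hope for a homeomorphism, and we give a counterexample (Theorem \ref{manifolds}).

\section{Preliminaries}

All posets and complexes are finite, except for covering spaces. A poset is said to have a topological property when its order complex has it, and simply connected spaces are non-empty and connected. We write $F_y=\{y' \mid y'\ge y\}$, $\hat U_y=U_y\smallsetminus\{y\}$ and $\hat F_y=F_y\smallsetminus\{y\}$. Given $f:X\to Y$, we abbreviate $X_y=f^{-1}(U_y)$. The face poset of a simplicial complex $K$ is denoted by $\x(K)$.

Pointwise comparable order preserving maps are homotopic. By a theorem of Bj\"orner \cite[Theorem 2]{Bjo}, a map with simply connected fibers induces a bijection on components and isomorphisms on fundamental groups.

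Our references for torsion are \cite{Coh} and \cite{Mil}. Chain groups of universal covers are regarded as right modules. Torsion is additive under composition and in short exact sequences of based acyclic complexes, and every homotopy equivalence between simply connected complexes is simple. We write $K'\simeq_s K''$ rel $K$ if there is a simple homotopy equivalence which is the identity on a common subcomplex $K$.

Let $\Cyl(a,b)$ be the double mapping cylinder of cellular maps $a:A\to K$ and $b:A\to L$. We will use two standard facts \cite[\S5 and (23.1)]{Coh}. A map between two such diagrams which is a simple homotopy equivalence on each of the three complexes induces a simple homotopy equivalence of cylinders. Changing $a$ or $b$ by a homotopy does not change the simple homotopy type of $\Cyl(a,b)$ rel $K\sqcup L$. When $L$ is a point we get the mapping cone $K\cup_a CA$. For based maps, passing to the reduced cone does not change its simple homotopy type rel $K$.

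The \textit{non-Hausdorff mapping cylinder} $B(f)$ of $f:X\to Y$ is the disjoint union of the posets $X$ and $Y$ with the additional relations $x\le y$ whenever $f(x)\le y$. For any $f$, the inclusion $j:\kp(Y)\to\kp(B(f))$ is a simple homotopy equivalence, and the inclusion of $\kp(X)$ is homotopic to $j\kp(f)$ (see \cite{BM,Bar}).

We need a two-sided version. Given order preserving maps $a:P\to X$ and $b:P\to Z$, let $B(a,b)$ be the disjoint union of $X$, $P$ and $Z$ with the additional relations $x\le p$ if $x\le a(p)$, and $z\le p$ if $z\le b(p)$.

\begin{lema} \label{doble}
$\kp(B(a,b))\simeq_s \Cyl(\kp(a),\kp(b))$ rel $\kp(X)\sqcup\kp(Z)$.
\end{lema}
\begin{proof}
The subposet $X\cup P$ is the opposite of the cylinder $B(a^{op})$. Hence there is a map from the ordinary mapping cylinder of $\kp(a)$ to $\kp(X\cup P)$ which is the identity on $\kp(X)$ and on $\kp(P)$. It is simple, because the inclusions of $\kp(X)$ in both complexes are. The same holds for $b$. No chain meets both $X$ and $Z$, so $\kp(B(a,b))$ is the union of $\kp(X\cup P)$ and $\kp(Z\cup P)$ along $\kp(P)$. Now apply the Sum theorem \cite[(23.1)]{Coh}.
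\end{proof}

\section{From the homology of the fibers to the torsion} \label{upper}

Fix a subring $R\subseteq\Q$ and a connected poset $Y$ with fundamental group $\pi$. We use chain complexes labeled by the points of $Y$, in the manner of Ranicki and Weiss \cite{RW}. The torsion cosheaf of \cite{Har} is a related construction.

A \textit{$Y$-module} is a direct sum $D=\bigoplus_{y\in Y}D_y$ of finitely generated free $R$-modules. A \textit{$Y$-map} $D\to D'$ is a linear map taking each $D_y$ into $\bigoplus_{y'\ge y}D'_{y'}$. A \textit{$Y$-complex} is a bounded chain complex of $Y$-modules and $Y$-maps. Chain maps and homotopies between $Y$-complexes are required to be $Y$-maps. The diagonal blocks of the differential of a $Y$-complex $D$ make each $D_y$ into a chain complex. We say that $D$ is \textit{supported on} $S\subseteq Y$ if $D_y=0$ for all $y\notin S$.

Choose a lift $\tilde y$ of each $y\in Y$ to the universal cover of $\kp(Y)$. For $y\le y'$, the lift starting at $\tilde y$ of the edge from $y$ to $y'$ ends at $\tilde y'g(y',y)$ for a unique $g(y',y)\in\pi$. We have $g(y,y)=1$, and $g(y'',y)=g(y'',y')g(y',y)$ for $y\le y'\le y''$. Therefore we obtain an additive functor $D\mapsto D^\pi$ to free $R\pi$-modules by extending scalars and multiplying the $(y',y)$ block of each $Y$-map by $g(y',y)$.

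If $D$ is a $Y$-complex and $D^\pi$ is acyclic, we compute its torsion using bases of the modules $D_y$. In this section, torsions over $R\pi$ are taken in
$$\overline{\Wh}=K_1(R\pi)/\langle K_1(R),\pi\rangle,$$
where the choice of bases does not matter.

\begin{lema} \label{lemaY}
Let $D$ be a $Y$-complex.
\begin{enumerate}
\item If every $D_y$ is acyclic, then $D$ and $D^\pi$ are acyclic and $\tau(D^\pi)=0$. In particular, a homotopy equivalence $u$ of $Y$-complexes has $\tau(u^\pi)=0$.
\item If $D_y$ is acyclic for every $y\notin S$, then $D$ is homotopy equivalent to a $Y$-complex supported on $S$.
\end{enumerate}
\end{lema}
\begin{proof}
A linear extension of $Y$ gives a filtration of $D$ with quotients $D_y$, and a filtration of $D^\pi$ with quotients $R\pi\otimes D_y$. If $D_y$ is acyclic, the torsion of $R\pi\otimes D_y$ comes from $K_1(R)$. This proves the first assertion of (1). For the second, apply it to the mapping cone of $u$.

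For (2), note that an acyclic $D_y$ is a direct sum of complexes of the form $1:R\to R$. Fix one such summand. In the corresponding degree, the differential of $D$ has the form $\left(\begin{smallmatrix}1&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. Row and column operations, which are given by $Y$-maps, split off the summand and replace $\delta$ by $\delta-\gamma\beta$. The diagonal blocks of $\gamma\beta$ vanish, so the other complexes $D_{y'}$ and the other summands of $D_y$ are unchanged. Repeat until $D_y=0$ for all $y\notin S$.
\end{proof}

Now let $f:X\to Y$ be order preserving, and let $D(f)$ be the simplicial chain complex of the pair $(\kp(B(f)),\kp(X))$ with coefficients in $R$. Its generators are the chains of $B(f)$ that meet $Y$. Label each of them by the least element of $Y$ that it contains. Passing to a face can only raise the label, so $D(f)$ is a $Y$-complex.

The chains with label $y$ are the sets $\sigma\cup\{y\}\cup\sigma'$, where $\sigma\subseteq X_y$ and $\sigma'\subseteq\hat F_y$ are possibly empty chains. Hence, up to a shift in degree, $D(f)_y$ is the tensor product of the augmented chain complexes of $\kp(X_y)$ and $\kp(\hat F_y)$. In particular, $D(f)_y$ is acyclic with any coefficients with which $X_y$ is acyclic.

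Lift each chain with label $y$ to the simplex of the universal cover of $\kp(B(f))$ that contains $\tilde y$. This identifies $D(f)^\pi$ with the chain complex of $(\kp(B(f)),\kp(X))$ with coefficients in $R\pi$.

\begin{lema} \label{criterio}
If $\kp(f)$ is a homotopy equivalence, then $D(f)^\pi$ is acyclic, and the torsion of $\kp(f)$ lies in $\SWh_R(\pi)$ if and only if $\tau(D(f)^\pi)=0$.
\end{lema}
\begin{proof}
The torsion $\alpha$ of $\kp(f)$ is that of the pair $(\kp(B(f)),\kp(X))$. So $\tau(D(f)^\pi)$ is the image of $\alpha$ in $\overline{\Wh}$. If it vanishes, the image of $\alpha$ in $K_1(R\pi)/\pm\pi$ comes from some $t\in K_1(R)$. Applying the augmentation $R\pi\to R$ shows that $t$ comes from $K_1(\Z)=\{\pm1\}$, so $\alpha\in\SWh_R(\pi)$. The converse is clear.
\end{proof}

\begin{prop} \label{cota}
If the fibers of $f$ are $R$-acyclic, then $\kp(f)$ induces isomorphisms in homology with coefficients in $R$. If moreover $\kp(f)$ is a homotopy equivalence, its torsion lies in $\SWh_R(\pi)$.
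\end{prop}
\begin{proof}
Apply Lemma \ref{lemaY}(1) to $D(f)$ and use Lemma \ref{criterio}.
\end{proof}

The first assertion is the homological fiber lemma of Quillen \cite{Qui}, and it does not need $Y$ to be connected.

Let $S_p$ be the set of points of $Y$ whose fiber is not $\F_p$-acyclic, and let $S_0$ be the set of those whose fiber is not $\Q$-acyclic. Then $S_0\subseteq S_p$ for every prime $p$. Theorem \ref{primes} is the case $R=\Z$ of the next result.

\begin{teo} \label{primesR}
Suppose that $\kp(f)$ is a homotopy equivalence, that $S_0$ is inessential, and that $S_p$ is inessential for every prime $p$ which is not invertible in $R$. Then the torsion of $\kp(f)$ lies in $\SWh_R(\pi)$.
\end{teo}
\begin{proof}
Put $D=D(f)$. By Lemma \ref{lemaY}(2) with rational coefficients, $D\otimes\Q$ is homotopy equivalent to a $Y$-complex supported on $S_0$. Rescaling the bases of the latter, one degree at a time, clears the denominators in its differential and in the equivalence. We obtain a $Y$-complex $D'$ over $R$ supported on $S_0$, and a chain map $D'\to D$ which is a homotopy equivalence over $\Q$. Its mapping cone $E$ is contractible over $\Q$. Hence $N\cdot 1_E$ is null-homotopic for some positive integer $N$ with no prime factor invertible in $R$.

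Up to isomorphism, the $Y$-modules are the finitely generated projective modules over the incidence algebra of $Y$, since this algebra is a product of copies of $R$ modulo a nilpotent ideal. Idempotents therefore split in the homotopy category of $Y$-complexes \cite[Theorem 2.8]{BS}. The idempotents of $\Z/N$ give a homotopy equivalence
$$E\simeq\bigoplus_{p\mid N}E^p,$$
where the identity of $E^p$ is annihilated by a power of $p$ up to homotopy, and $H_*(E^p_y)$ is the $p$-primary part of $H_*(E_y)$. If $y\notin S_p$, then $E_y=D_y$ is $\F_p$-acyclic, so $E^p_y$ is acyclic. By Lemma \ref{lemaY}(2) we may assume that $E^p$ is supported on $S_p$.

Let $G$ be the shift $D'[1]$. Up to a shift, $D$ is homotopy equivalent to the mapping cone of a chain map
$$v=(v_p):\bigoplus_{p\mid N}E^p\to G.$$
By Lemmas \ref{lemaY} and \ref{criterio}, $v^\pi$ is a chain homotopy equivalence, and it suffices to prove that $\tau(v^\pi)=0$.

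For $p=0$ and for each prime $p\mid N$, the poset $S_p$ is inessential. So there is a function $h_p:S_p\to\pi$ with $g(y',y)=h_p(y')h_p(y)^{-1}$ whenever $y\le y'$ in $S_p$. The diagonal matrices with entries $h_p(y)$ identify $G^\pi$ with $R\pi\otimes G$ and $(E^p)^\pi$ with $R\pi\otimes E^p$. These identifications have zero torsion. Write $G=\bigoplus_C G_C$, where $C$ runs over the components of $S_0$. The function $h_0^{-1}h_p$ has a constant value $c_{p,C}$ on each $C$. Under our identifications, $v_p^\pi$ becomes $c_p\circ(1\otimes v_p)$, where $c_p$ is left multiplication by $c_{p,C}$ on $R\pi\otimes G_C$.

Since $v^\pi$ is an equivalence, $N$ annihilates the homology of $G$. Thus each $G_C$, as an ordinary complex of $R$-modules, is homotopy equivalent to a sum $\bigoplus_{p\mid N}G_C^p$ of finite free complexes, where $G^p_C$ has $p$-primary homology. These equivalences commute with the maps $c_p$ and have zero torsion after extending scalars.

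Put $G^p=\bigoplus_C G^p_C$. For $p\neq q$, every chain map $R\pi\otimes E^p\to R\pi\otimes G^q$ is null-homotopic. So $v^\pi$ is now homotopic to a direct sum of maps $c_p\circ(1\otimes w_p)$, where $w_p:E^p\to G^p$ is a chain map over $R$. Each summand is an equivalence, hence so is each $w_p$. The torsion of $1\otimes w_p$ comes from $K_1(R)$ and that of $c_p$ comes from $\pi$. Therefore $\tau(v^\pi)=0$.
\end{proof}

Both proofs only use the homology of $D(f)_y$. So in Proposition \ref{cota} and Theorem \ref{primesR}, the fiber over $y$ may be replaced by its join with $\kp(\hat F_y)$.

\section{An exact statement}

Call an order preserving map \textit{admissible} if its fibers are simply connected and $R$-acyclic. The following lemma is the main step in the construction of maps with prescribed torsion.

\begin{lema} \label{attach}
Let $f:X\to Y$ be admissible, let $M$ be a simply connected $R$-acyclic CW-complex, and let $\varphi:M\to\kp(X)$ be a cellular map such that $\kp(f)\varphi$ is null-homotopic. Then $f$ extends to an admissible map $f':X'\to Y$ on a poset $X'\supseteq X$ such that
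$$\kp(X')\simeq_s\kp(X)\cup_\varphi CM \quad \text{rel } \kp(X).$$
\end{lema}
\begin{proof}
Since $M$ is simply connected, we may replace it by any homotopy equivalent complex. So we may assume that $M$ and $\varphi$ are simplicial. By relative simplicial approximation \cite{Zee}, $\kp(f)\varphi$ extends to a simplicial map $\psi$ defined on a subdivision of $CM$ which contains $M$ as a subcomplex. Let $T$ be the face poset of this subdivision, and let $Q=\x(M)\subseteq T$. Define $\phi:Q\to X$ and $g:T\to Y$ by $\phi(\sigma)=\max\varphi(\sigma)$ and $g(\sigma)=\max\psi(\sigma)$. Then $T$ is contractible, $g|_Q=f\phi$, and $\kp(\phi)$ is homotopic to $\varphi$.

Consider the poset
$$P=\{(x,t)\in X\times T \mid f(x)\le g(t)\},$$
with projections $a:P\to X$ and $q:P\to T$. The map $(x,t')\mapsto(x,t)$ retracts $q^{-1}(U_t)$ onto a copy of $X_{g(t)}$ and is comparable with the identity. Hence $q$ is admissible, and so is its restriction over any down-set of $T$. By Bj\"orner's theorem and Proposition \ref{cota}, these restrictions induce isomorphisms on $\pi_0$, $\pi_1$ and $H_*(-;R)$. In particular $P$ is simply connected and $R$-acyclic.

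Define $s:Q\to P$ by $s(\sigma)=(\phi(\sigma),\sigma)$, and let $W=B(s,Q\to *)$. This poset contains $P$. By Lemma \ref{doble}, $\kp(W)\simeq_s\kp(P)\cup_s CM$ rel $\kp(P)$, so $W$ is simply connected and $R$-acyclic. Let $b:P\to W\times T$ be given by $b(p)=(p,q(p))$, and put
$$X'=B(a,b)=X\sqcup P\sqcup (W\times T).$$
Let $f'$ be $f$ on $X$, $gq$ on $P$, and $(w,t)\mapsto g(t)$ on $W\times T$. It is order preserving because $fa\le gq$.

Fix $y\in Y$, and put $T_y=g^{-1}(U_y)$ and $P_y=q^{-1}(T_y)$. Then $X'_y=B(a_y,b_y)$, where $a_y:P_y\to X_y$ and $b_y:P_y\to W\times T_y$ are the restrictions of $a$ and $b$. Both $P_y\to T_y$ and the projection $W\times T_y\to T_y$ induce isomorphisms on $\pi_0$, $\pi_1$ and $H_*(-;R)$. Hence so does $b_y$. By Lemma \ref{doble} and the theorems of van Kampen and Mayer-Vietoris, so does the inclusion $X_y\subseteq X'_y$. Thus $f'$ is admissible.

The projection $W\times T\to W$ is a homotopy equivalence of simply connected posets, so it is simple. It carries $b$ to the inclusion $P\subseteq W$. Using Lemma \ref{doble} again, we get $\kp(X')\simeq_s\Cyl(\kp(a),\iota)$ rel $\kp(X)$, where $\iota$ is the inclusion of $\kp(P)$ in $\kp(P)\cup_s CM$. This last complex is the mapping cylinder of $\kp(a)$ with $CM$ attached along $s$. The retraction of the mapping cylinder onto $\kp(X)$ is simple and carries $s$ to $as=\phi$. The lemma follows.
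\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
That (1) implies (2) is Proposition \ref{cota}. Conversely, let $\alpha\in\SWh_R(\pi)$, and write $\Lambda=\Z\pi$ and $L=\kp(Y)$.

We can represent $\alpha$ by a matrix $A\in GL_k(\Lambda)$ which is a product $E_1\cdots E_m$ of elementary matrices over $R\pi$, with $m\ge1$. Choose a positive integer $N$, invertible in $R$, such that all the matrices $H_j=NE_j$ have entries in $\Lambda$. Then $H_1\cdots H_m=N^mA$. Define an endomorphism $H$ of $(\Lambda^k)^m$ by
$$H(x_1,\ldots,x_m)=(H_1x_1,\ H_2x_2-x_1,\ \ldots,\ H_mx_m-x_{m-1}).$$
After reordering the basis, $H$ is triangular with every diagonal entry equal to $N$. In particular it is injective. For $z\in\Lambda^k$ put
$$a(z)=(Az,0,\ldots,0),\qquad b(z)=(H_2\cdots H_mz,\ \ldots,\ H_mz,\ z).$$
Then $Hb(z)=N^ma(z)$.

Let $K\supseteq L$ be a CW-complex with a retraction $r:K\to L$. Call $(K,r)$ \textit{good} if there are an admissible retraction $f:X\to Y$ and a cellular simple homotopy equivalence $u:K\to\kp(X)$, equal to the identity on $L$, with $r=\kp(f)u$. The pair $(L,1_L)$ is good. Applying Lemma \ref{attach} to $u\varphi$ gives the following rule.

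\medskip
\noindent $(*)$ \textit{If $(K,r)$ is good, $M$ is simply connected and $R$-acyclic, and $\varphi:M\to K$ is a cellular map with $r\varphi$ null-homotopic, then $K\cup_\varphi CM$ is good for some retraction extending $r$.}
\medskip

We use $(*)$ in two stages, with reduced cones. We write $C_i$ for the cellular chain groups of the universal cover of the pair $(K,L)$.

Suppose that $(K,r)$ is good and that $K$ is obtained from $L\vee S^3\vee\cdots\vee S^3$ by attaching $4$-cells. Any $c\in C_3$ is represented by a based cellular map $\gamma_c:S^3\to K$. Subtracting $r\gamma_c\in\pi_3(L)$, we may assume that $r\gamma_c$ is null-homotopic. Apply $(*)$ to the composition of $\gamma_c$ with the pinch map $S^2\cup_N e^3\to S^3$. This adds a $3$-sphere $e$ and a $4$-cell with boundary $Ne+c$, for suitable orientations. Since $H$ is triangular with diagonal entries $N$, after $km$ such steps we reach a good pair $(K_1,r)$ whose relative chain complex is $H:C_4\to C_3$. This completes the first stage.

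Let $z$ be a basis vector of $\Lambda^k$, and take $\gamma=\gamma_{a(z)}:S^3\to K_1$ as above. The retraction $r$ and the relative Hurewicz theorem give
$$\pi_3(K_1)\cong\pi_3(L)\oplus\operatorname{coker}H.$$
Both components of $N^m[\gamma]$ vanish, so $\gamma$ extends to a cellular map $\varphi_z:S^3\cup_{N^m}e^4\to K_1$. The map $r\varphi_z$ is null-homotopic on $S^3$. After altering $\varphi_z$ on the $4$-cell by an element of $\pi_4(L)$, we may therefore assume that $r\varphi_z$ is null-homotopic. The $4$-cell is sent to a chain in $C_4$ with boundary $N^ma(z)$. Since $H$ is injective, this chain is $b(z)$.

Apply $(*)$ to the $k$ maps $\varphi_z$ in turn. The result is a good pair $(K_2,r)$ with relative chain complex
$$\Lambda^k\longrightarrow(\Lambda^k)^m\oplus\Lambda^k\longrightarrow(\Lambda^k)^m$$
in degrees $5,4,3$. The differentials are $z\mapsto(b(z),-N^mz)$ and $(x,w)\mapsto Hx+a(w)$.

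We filter this complex by based subcomplexes. Let $C'$ consist of the coordinate $w$ in degree $4$ and the first summand $\Lambda^k$ in degree $3$. Its differential is $A$. Let $C''$ consist of the coordinates $w,x_1,\ldots,x_{m-1}$ in degree $4$ and everything in degree $3$. The differential of $C''/C'$ is triangular with diagonal entries $-1$. The differential of the quotient by $C''$ is the identity $z\mapsto x_m$. So the complex is acyclic, with torsion $\pm\alpha$.

It follows that $L\subseteq K_2$ is a homotopy equivalence with homotopy inverse $r=\kp(f)u$. Since $u$ is simple, $\kp(f)$ is a homotopy equivalence with torsion $\pm\alpha$. The sign does not depend on $\alpha$, and $\SWh_R(\pi)$ is a group, so every element is realized.
\end{proof}

For a finite group $\pi$, the kernel of $K_1(\Z\pi)\to K_1(\Q\pi)$ is denoted by $SK_1(\Z\pi)$. It embeds in $\Wh(\pi)$ with image $\SWh_\Q(\pi)$. If $\pi$ is also abelian, then $SK_1(\Z\pi)=0$ if and only if $\pi$ is an elementary abelian $2$-group or each of its Sylow subgroups has the form $C_{p^n}$ or $C_p\times C_{p^n}$ \cite{ADOS}.

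\begin{coro}
Let $Y$ be a connected poset with finite fundamental group $\pi$.
\begin{enumerate}
\item Every homotopy equivalence $\kp(f):\kp(X)\to\kp(Y)$ with $\Q$-acyclic fibers is simple if and only if $SK_1(\Z\pi)=0$. This holds, for instance, when $\pi$ is cyclic.
\item If $\pi=C_{p^2}\times C_{p^2}$, there is a non-simple homotopy equivalence $\kp(f):\kp(X)\to\kp(Y)$ whose fibers are simply connected and have finite $p$-groups as reduced homology groups.
\end{enumerate}
\end{coro}
\begin{proof}
Part (1) is Theorem \ref{main} for $R=\Q$. For (2) take $R=\Z[1/p]$. The ring $R\pi$ is a product of rings of the form $\Z[1/p,\zeta]$, with $\zeta$ a root of unity. Hence $K_1(R\pi)\to K_1(\Q\pi)$ is injective \cite{BMS}, and $\SWh_R(\pi)=SK_1(\Z\pi)\neq0$.
\end{proof}

So $R=\Z$ is the only subring of $\Q$ for which $R$-acyclic fibers suffice regardless of the fundamental group. In the next statement we do not assume in advance that the map is a homotopy equivalence.

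\begin{coro}
Let $Y$ be a connected poset with fundamental group $\pi$, and let $f:X\to Y$ have simply connected fibers. Suppose that for each prime $p$, either all the posets $f^{-1}(U_y)$ or all the posets $f^{-1}(F_y)$ are $\F_p$-acyclic. Then $\kp(f)$ is a homotopy equivalence with torsion in $\SWh_\Q(\pi)$. In particular it is simple if $\pi$ is finite cyclic.
\end{coro}
\begin{proof}
The map $\kp(f)=\kp(f^{op})$ is an isomorphism on $\pi_1$. For each $p$, filter $D(f)^\pi$ or $D(f^{op})^\pi$, taken with $R=\Z$, as in Lemma \ref{lemaY}. This shows that the map of universal covers is an isomorphism in homology with coefficients in $\F_p$ and in $\Q$. Hence it is an isomorphism in integral homology, and $\kp(f)$ is a homotopy equivalence. One of $f$ and $f^{op}$ has $\Q$-acyclic fibers, so Proposition \ref{cota} applies.
\end{proof}

The fibers of the map $\x(\varphi)$ induced by a simplicial map $\varphi$ are the barycentric subdivisions of the preimages of the closed simplices. So the simplicial version of Theorem \ref{barmak} extends as follows.

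\begin{coro}
Let $\varphi:K\to L$ be a simplicial homotopy equivalence between connected complexes. If the preimage of every closed simplex is $R$-acyclic, the torsion of $\varphi$ lies in $\SWh_R(\pi_1(L))$.
\end{coro}

Let $\{L_i\}$ be a finite cover of a simplicial complex $K$ by subcomplexes, with nerve $\mathcal N$. The \textit{nerve map} $K\to\mathcal N$ is induced by the map $\x(K)\to\x(\mathcal N)^{op}$ that sends $\sigma$ to $\{i\mid\sigma\in L_i\}$. Call the cover \textit{$R$-good} if all the non-empty intersections of its members are $R$-acyclic.

\begin{teo}
Let $\mathcal N$ be a connected simplicial complex. Consider all $R$-good covers with nerve $\mathcal N$ whose nerve map is a homotopy equivalence. The torsions of these nerve maps are exactly the elements of $\SWh_R(\pi_1(\mathcal N))$.
\end{teo}
\begin{proof}
Put $Y=\x(\mathcal N)^{op}$. The fiber of $\x(K)\to Y$ over a simplex $J$ is a subdivision of $\bigcap_{i\in J}L_i$, so Proposition \ref{cota} gives one inclusion.

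Conversely, let $f:X\to Y$ be given by Theorem \ref{main}. Cover $K=\kp(X)$ by the fibers $L_i$ of $f$ over the vertices $i$ of $\mathcal N$. The intersection $\bigcap_{i\in J}L_i$ is the fiber over $J$ if $J\in\mathcal N$, and it is empty otherwise. So the cover is $R$-good with nerve $\mathcal N$. Its nerve map is induced by $\sigma\mapsto f(\max\sigma)$. The map $\max:\x(\kp(X))\to X$ is a simple homotopy equivalence, being homotopic to the subdivision homeomorphism. Hence the nerve map has the same torsion as $\kp(f)$.
\end{proof}

\section{Two more results}

We return to maps with contractible fibers and ask whether the conclusion of Theorem \ref{barmak} can be improved.

An \textit{$n$-deformation} is a sequence of collapses and expansions through complexes of dimension at most $n$. Wall \cite{Wal} proved that for $n\ge3$, connected simple homotopy equivalent complexes of dimension at most $n$ are related by an $(n+1)$-deformation. The same is elementary for $n\le1$. For $n=2$ the corresponding assertion is the generalized Andrews-Curtis conjecture. Its special case that every contractible $2$-complex $3$-deforms to a point is the Andrews-Curtis conjecture (see \cite{HM}). We show that for maps with contractible fibers, the special case is the only obstruction.

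\begin{teo} \label{dos}
Let $f:X\to Y$ be a map with contractible fibers between connected posets whose order complexes have dimension at most $2$. Then $\kp(X)$ $3$-deforms to $\kp(Y)\vee Z$ for some contractible complex $Z$ of dimension at most $2$. If every fiber $3$-deforms to a point, then $\kp(X)$ $3$-deforms to $\kp(Y)$.
\end{teo}

Write $K\sim K'$ if $K$ $3$-deforms to $K'$. For connected $2$-complexes this relation is compatible with wedges and does not depend on base points. It is preserved when a tree is shrunk to a point, and when the attaching map of a $2$-cell is changed by a homotopy in the rest of the complex \cite[\S2]{HM}. We need the following standard consequence.

\begin{lema} \label{cociente}
If $Z$ is a contractible subcomplex of a connected $2$-complex $K$, then $K\sim (K/Z)\vee Z$.
\end{lema}
\begin{proof}
Shrink a maximal tree of $K$ which contains one of $Z$. We may then assume that $K$ is the complex of a presentation $\langle a_i,x_j\mid r_k,s_l\rangle$, and that $Z$ corresponds to the presentation $\langle a_i\mid r_k\rangle$ of the trivial group. In the union of $Z$ and the $1$-skeleton, each $s_l$ is homotopic to the word obtained by deleting the letters $a_i$. Changing the attaching maps accordingly gives $(K/Z)\vee Z$.
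\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dos}}]
Let $y_1,\ldots,y_m$ be a linear extension of $Y$. We construct CW-complexes $K^0,\ldots,K^m$ of dimension at most $2$, whose cells are labeled by points of $Y$, with two properties.
\begin{enumerate}
\item For every $y$, the cells with label in $U_y$ form a contractible subcomplex $K^r_y$.
\item The cells with label in $\{y_1,\ldots,y_r\}$ form the order complex of this subposet, each chain being labeled by its maximum.
\end{enumerate}
Start with $K^0=\kp(X)$, where a chain $\sigma$ has label $f(\max\sigma)$.

Given $K^{r-1}$, put $y=y_r$ and $Z_r=K^{r-1}_y$. The cells of $Z_r$ with label different from $y$ form $\kp(\hat U_y)$. Extend the identity of $\kp(\hat U_y)$ to a cellular map $\theta$ from $Z_r$ to the cone $\kp(U_y)$, and let
$$K^r=K^{r-1}\cup_\theta\kp(U_y).$$
The new cells get the label $y$, and (2) holds. If $y'\ge y$, then $K^r_{y'}=K^{r-1}_{y'}\cup_\theta\kp(U_y)$. This is contractible because $\theta$ is a homotopy equivalence. If $y'\not\ge y$, then $K^{r-1}_{y'}$ meets $Z_r$ only inside $\kp(\hat U_y)$, so it is unchanged. Thus (1) holds.

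We have $K^{r-1}/Z_r=K^r/\kp(U_y)$, and $\kp(U_y)$ is collapsible. Two applications of Lemma \ref{cociente} give $K^{r-1}\sim K^r\vee Z_r$. Since $K^m=\kp(Y)$, we obtain
$$\kp(X)\sim\kp(Y)\vee Z_1\vee\cdots\vee Z_m.$$

The same argument, applied to the subcomplexes $K^r_{y_s}$ with $r<s$, gives
$$\kp(X_{y_s})\sim Z_s\vee\bigvee_{y_r<y_s}Z_r.$$
If every fiber $3$-deforms to a point, it follows by induction on $s$ that every $Z_s$ does.
\end{proof}

\begin{coro}
The Andrews-Curtis conjecture is equivalent to the following assertion: for every $n$ and every map $f:X\to Y$ with contractible fibers between posets whose order complexes have dimension at most $n$, the complex $\kp(X)$ $(n+1)$-deforms to $\kp(Y)$.
\end{coro}
\begin{proof}
For $n\neq2$ the assertion follows from Theorem \ref{barmak} and Wall's theorem. For $n=2$ it follows from the conjecture by Theorem \ref{dos}. For the converse, let $Y$ be a point and recall that every $2$-complex $3$-deforms to a simplicial one.
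\end{proof}

A piecewise linear map with contractible point inverses between closed piecewise linear manifolds of dimension at least $6$ can only exist if the manifolds are homeomorphic, by a theorem of Cohen \cite{Coh70}. The analogous statement for contractible fibers is false. Our example pulls back a Milnor fibration, in the manner of Kauffman and Neumann \cite{KN}.

\begin{teo} \label{manifolds}
There is a map $f:X\to Y$ with contractible fibers such that $\kp(X)$ and $\kp(Y)$ are closed $11$-manifolds which are not homeomorphic.
\end{teo}
\begin{proof}
Consider $F(z)=z_1^2+z_2^2+z_3^2+z_4^3+z_5^5$ on the closed unit ball $B\subset\C^5$. We use the following facts \cite{Bri,Mil2}. The set $F^{-1}(0)$ is contractible, and $\Sigma=F^{-1}(0)\cap\partial B$ is piecewise linearly homeomorphic to $S^7$. For small $\varepsilon>0$, the map $F$ is a fiber bundle over $\{0<|c|\le\varepsilon\}$. Its fiber $\Phi$ is a compact $8$-manifold of signature $\pm8$, bounded by a copy of $\Sigma$ and homotopy equivalent to a wedge of $4$-spheres. The monodromy $h$ on $H^4(\Phi;\Z)$ is such that $h-1$ is invertible.

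Regard $S^3$ as the unit sphere of $\C^2$, with coordinates $(u,v)$, and put
$$W=\{(z,u,v)\in B\times S^3\mid F(z)=\varepsilon uv\}.$$
The only critical point of $F$ is $0$, and $0$ is a regular value of $uv$ on $S^3$. So for small $\varepsilon$, $W$ is a compact smooth $11$-manifold with boundary. The nearest point retraction onto $\Sigma$ gives a semialgebraic homeomorphism $\partial W\cong\Sigma\times S^3$ over $S^3$. Coning off the fibers of $\partial W\to S^3$ produces a compact semialgebraic set
$$M=W\cup(C\Sigma\times S^3),$$
which is a closed topological manifold.

Give $S^3$ the cell structure with two hemispherical cells in each dimension, with $1$-skeleton $\{v=0\}$ and $2$-skeleton $\{v\in\R\}$. For a closed cell $D$, let $W_D$ be the preimage of $D$ under the projection $q:W\to S^3$. We claim that $W_D$ is contractible.

Let $O=D\cap\{uv\neq0\}$. The point inverses of $q$ are contractible over $D\smallsetminus O$, and they are copies of $\Phi$ over $O$. All are simply connected, so $W_D$ is simply connected by Smale's Vietoris theorem \cite{Sma}. On $D$ we have $R^0q_*\Z=\Z$. The only other non-zero direct image is $R^4q_*\Z$, which is the extension by zero of a local system $\mathcal E$ on $O$. By the Leray spectral sequence, it remains to check that $H^*_c(O;\mathcal E)=0$. If $\dim D\le1$, then $O$ is empty. Otherwise the rotation of $u$ gives a decomposition $O=S^1\times O'$, and the monodromy of $\mathcal E$ along each circle is $h$. Since $h-1$ is invertible, the circles have no cohomology with coefficients in $\mathcal E$. The spectral sequence of $O\to O'$ proves the claim.

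Choose a semialgebraic triangulation of $\Sigma$. Let $Y_1$ be its face poset with two incomparable points $e_+,e_-$ added above all the others. Let $Y_2$ be the poset of closed cells of $S^3$, and let $Y=Y_1\times Y_2$. Then $\kp(Y)$ is homeomorphic to $S^8\times S^3$. For $y\in Y$ define $M_y\subseteq M$ by
$$M_{(\sigma,D)}=\sigma\times D,\qquad M_{(e_-,D)}=C\Sigma\times D,\qquad M_{(e_+,D)}=W_D.$$
These sets are contractible and increase with $y$. For each point of $M$ there is a least $y$ such that $M_y$ contains it. Triangulate $M$ so that every $M_y$ is a subcomplex \cite[Theorem 9.2.1]{BCR}, and let $X$ be the face poset of the triangulation. Define $f:X\to Y$ by sending a simplex to the least $y$ such that $M_y$ contains it. The fibers of $f$ are subdivisions of the complexes $M_y$, so they are contractible.

Finally, over a small open ball of $S^3$ on which $uv\neq0$, the manifold $M$ is homeomorphic to $V\times\R^3$, where $V=\Phi\cup C\Sigma$ is a closed piecewise linear $8$-manifold of signature $\pm8$. If $M$ were homeomorphic to $S^8\times S^3$, then $V\times\R^3$ would be homeomorphic to a stably parallelizable smooth manifold. By the topological invariance of the rational Pontryagin classes \cite{Nov}, those of $V$ would vanish. This contradicts the signature theorem.
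\end{proof}

Theorem \ref{main} settles the question of the introduction for ordinary homology. We have not determined its analogue for generalized homology theories such as complex $K$-theory. Nor have we been able to decide whether Theorem \ref{barmak} holds in the generality of McCord's theorem, where $X$ is replaced by a compact polyhedron and the fibers are arbitrary contractible open sets.

\begin{thebibliography}{99}

\bibitem{ADOS} R.C. Alperin, R.K. Dennis, R. Oliver and M.R. Stein. \textit{$SK_1$ of finite abelian groups, II}. Invent. Math. 87 (1987), 253-302.

\bibitem{BS} P. Balmer and M. Schlichting. \textit{Idempotent completion of triangulated categories}. J. Algebra 236 (2001), 819-834.

\bibitem{Bar} J.A. Barmak. \textit{On Quillen's Theorem A for posets}. J. Combin. Theory Ser. A 118 (2011), 2445-2453.

\bibitem{BM} J.A. Barmak and E.G. Minian. \textit{Simple homotopy types and finite spaces}. Adv. Math. 218 (2008), 87-104.

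\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre. \textit{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}. Publ. Math. IH\'ES 33 (1967), 59-137.

\bibitem{Bjo} A. Bj\"orner. \textit{Nerves, fibers and homotopy groups}. J. Combin. Theory Ser. A 102 (2003), 88-93.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \textit{Real algebraic geometry}. Springer (1998).

\bibitem{Bri} E. Brieskorn. \textit{Beispiele zur Differentialtopologie von Singularit\"aten}. Invent. Math. 2 (1966), 1-14.

\bibitem{Coh67} M.M. Cohen. \textit{Simplicial structures and transverse cellularity}. Ann. of Math. 85 (1967), 218-245.

\bibitem{Coh70} M.M. Cohen. \textit{Homeomorphisms between homotopy manifolds and their resolutions}. Invent. Math. 10 (1970), 239-250.

\bibitem{Coh} M.M. Cohen. \textit{A course in simple-homotopy theory}. Springer (1973).

\bibitem{FM} X. Fern\'andez and E.G. Minian. \textit{The cylinder of a relation and generalized versions of the Nerve Theorem}. Discrete Comput. Geom. 63 (2020), 549-559.

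\bibitem{Har} O. Harr. \textit{Whitehead torsion and the kernel of assembly}. arXiv:2604.19208 (2026).

\bibitem{HM} C. Hog-Angeloni and W. Metzler. \textit{Geometric aspects of two-dimensional complexes}. In: Two-dimensional homotopy and combinatorial group theory, London Math. Soc. Lecture Note Ser. 197 (1993), 1-50.

\bibitem{KN} L.H. Kauffman and W.D. Neumann. \textit{Products of knots, branched fibrations and sums of singularities}. Topology 16 (1977), 369-393.

\bibitem{Mcc} M.C. McCord. \textit{Singular homology groups and homotopy groups of finite topological spaces}. Duke Math. J. 33 (1966), 465-474.

\bibitem{Mil} J. Milnor. \textit{Whitehead torsion}. Bull. Amer. Math. Soc. 72 (1966), 358-426.

\bibitem{Mil2} J. Milnor. \textit{Singular points of complex hypersurfaces}. Ann. of Math. Studies 61 (1968).

\bibitem{Nov} S.P. Novikov. \textit{Topological invariance of rational Pontrjagin classes}. Soviet Math. Dokl. 6 (1965), 921-923.

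\bibitem{Qui2} D. Quillen. \textit{Higher algebraic $K$-theory, I}. Lecture Notes in Math. 341 (1973), 85-147.

\bibitem{Qui} D. Quillen. \textit{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}. Adv. Math. 28 (1978), 101-128.

\bibitem{RW} A. Ranicki and M. Weiss. \textit{Chain complexes and assembly}. Math. Z. 204 (1990), 157-185.

\bibitem{Sma} S. Smale. \textit{A Vietoris mapping theorem for homotopy}. Proc. Amer. Math. Soc. 8 (1957), 604-610.

\bibitem{Wal} C.T.C. Wall. \textit{Formal deformations}. Proc. London Math. Soc. 16 (1966), 342-352.

\bibitem{Zee} E.C. Zeeman. \textit{Relative simplicial approximation}. Proc. Cambridge Philos. Soc. 60 (1964), 39-43.

\end{thebibliography}
\end{document}
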